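# One source determines the whole cone: uniqueness and stability in inverse geometric diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Chen, Lu and Xiong proved that the wave diffracted by a smooth, strictly convex, sound-soft cone in $\mathbb R^3$, measured on a small receiver in the reflection shadow, determines the tip and the part of the cone visible from the source. We prove that the same data determine the entire cone. This holds in every dimension $n\ge3$, for nonconvex and nonsmooth cones, and the data also determine whether the cone is sound-soft or sound-hard. The receiver need not be in the shadow: it may lie anywhere outside a pointed convex cone enclosing the obstacle. If it is in the shadow, the modulus of the diffraction coefficient suffices. For convex sound-soft cones we prove logarithmic stability for the whole cone, and show that this is optimal up to the exponent.

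## 1. Introduction

### 1.1. The problem

Let $n\ge3$. Let $\mathbb S\subset\mathbb R^n$ be the unit sphere, with geodesic distance $d$ and nonnegative Laplacian $\Delta$. Put $\alpha=(n-2)/2$ and $L=\Delta+\alpha^2$.

An *obstacle* is a nonempty compact set $N\subsetneq\mathbb S$ with connected complement $M$, together with one of two boundary conditions.

* **Soft.** $\Delta_M$ is the Dirichlet Laplacian, with form domain $H^1_0(M)$. We assume only that every nonempty relatively open subset of $N$ has positive $H^1$-capacity. Closures of arbitrary open sets and bases of flat sectors are allowed.
* **Hard.** $\Delta_M$ is the Neumann Laplacian, and $M$ is a Lipschitz domain.

The set $N$ may be disconnected. The cone with tip $P$ and base $N$ is $K=P+[0,\infty)N$.

Write $\omega_P(y)=(y-P)/|y-P|$. A point source at $\widetilde O\notin K$ has direction $O=\omega_P(\widetilde O)\in M$. The wave diffracted by the tip reaches a point $y$ in the direction $\omega_P(y)$, at time $|\widetilde O-P|+|y-P|$. Its *principal diffraction coefficient* is $D(\omega_P(y))$, where
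$$
D=e^{-i\pi A}\delta_O\in\mathcal D'(M),\qquad A=(\Delta_M+\alpha^2)^{1/2}. \tag{1}
$$
Formula (1) goes back to Cheeger–Taylor [6] and Smyshlyaev [16]; see also [20]. For $n=3$ it is the datum of [5] in both the frequency and time domains, denoted there by $D_0$ and $d_0(0,\cdot)$. For rough cones we take it as the definition.

Set $T_N(x)=\min_{z\in N}\big(d(O,z)+d(z,x)\big)$. The *reflection shadow* consists of the directions in
$$
\Sigma(N)=\{x:T_N(x)>\pi\}=\{x\in\mathbb S:\ z\cdot(x+O)<0\ \text{ for all }z\in N\}. \tag{2}
$$
The second description follows from $\pi-d(O,z)=d(-O,z)$. The set $\Sigma(N)$ is open and disjoint from $N\cup\{-O\}$.

### 1.2. Previous results

The best previous result that I know of is the following.

**Theorem (Bao–Chen–Lu–Xiong [5, Theorem 1.3]).** *Let $K\subset\mathbb R^3$ be a soft cone whose base is smooth, strictly convex and contained in an open hemisphere. Let the receiver be a $C^2$ surface patch in the reflection shadow, with nonvanishing Gauss curvature and not contained in a hyperboloid. Then the coefficient on the receiver, together with the arrival directions or times, determines $P$ and the part of $\partial K$ visible from $\widetilde O$.*

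The same authors recover planar corners and the visible vertices of convex polygons in [4]. Neither result gives a stability estimate. In [5, §1.2] the visible part is described as the maximal region that one can recover. We show that the hidden part is determined as well.

### 1.3. New results

Call $Q\subset\mathbb S$ *pointed convex* if it is the intersection of $\mathbb S$ with a closed convex cone containing no line. In Theorems 1 and 2, $N_1,N_2$ are obstacles, each soft or hard, $O\in M_1\cap M_2$, and $D_1,D_2$ are given by (1).

**Theorem 1 (full uniqueness).** *Let $N_1\cup N_2\subset Q$, with $Q$ pointed convex. If $D_1=D_2$ on a nonempty open subset of $\mathbb S\setminus Q$, then $N_1=N_2$ and the boundary conditions agree.*

The source direction may lie in $Q$, and the shadows may be empty.

**Theorem 2 (phaseless uniqueness).** *Each $D_j$ is purely imaginary and real-analytic on $\Sigma(N_j)$. If $|D_1|=|D_2|$ on a subset of $\Sigma(N_1)\cap\Sigma(N_2)$ of positive measure, then $N_1=N_2$ and the boundary conditions agree.*

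**Corollary 3.** *Let $K_1,K_2\subset\mathbb R^n$ be cones over obstacles, with tips $P_1,P_2$. Let the source and a $C^1$ hypersurface patch $\Gamma$ lie outside both cones, and assume that the tangent hyperplanes of $\Gamma$ have no common point. Suppose that either*

* *the arrival directions agree on $\Gamma$, or*
* *the arrival times agree on $\Gamma$, and $\Gamma$ lies in no level set of a function $|y-p|-|y-q|$ with $p\ne q$.*

*Then $P_1=P_2$. Moreover $K_1=K_2$, with the same boundary condition, in each of these cases:*

*(a) $\Gamma$ lies in both reflection shadows, and the moduli of the coefficients agree on $\Gamma$.*

*(b) The closed convex hull of $K_1\cup K_2$ contains no line and misses $\Gamma$, and the coefficients agree on $\Gamma$.*

In (b), equality is meant in distributions on the open part of $\Gamma$ where $\omega_{P_1}|_\Gamma$ is a local diffeomorphism. The hypotheses of [5, Theorem 1.3] imply those of case (a); see §6.

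For stability, fix $O,x_0\in\mathbb S$ and $\delta>0$, and let $U=B(x_0,\delta)$. Let $\mathcal C$ be the class of soft, pointed convex obstacles that contain a ball of radius $\delta$ and satisfy $T_N(x_0)\ge\pi+5\delta$. Write $d_H$ for the Hausdorff distance.

**Theorem 4 (stability).** *(a) There are $C,\mu>0$, depending only on $n,O,x_0,\delta$, such that for $N_1,N_2\in\mathcal C$ and $0<\varepsilon\le\frac12$,*
$$
\big\||D_1|-|D_2|\big\|_{L^2(U)}\le\varepsilon\quad\Longrightarrow\quad d_H(N_1,N_2)\le C|\log\varepsilon|^{-\mu}.
$$

*(b) Suppose that $\mathcal C$ contains a $C^2$-neighbourhood of a round cap, as it does if $x_0\neq-O$ and $\delta$ is small. Then there is $c>0$ such that, for every small $\varepsilon$, some smooth strictly convex $N_1,N_2\in\mathcal C$ satisfy*
$$
\|D_1-D_2\|_{L^2(U)}\le\varepsilon,\qquad d_H(N_1,N_2)\ge c|\log\varepsilon|^{-2n}.
$$

Some hypotheses of this kind are necessary. Sets of capacity zero and cavities not containing $O$ do not affect the data. The assumption about $Q$ cannot simply be deleted either. For any hemisphere $N$, the method of images shows that $D$ vanishes off a finite set, so two different half-spaces give the same data on an open set. Receivers inside the convex hull are not treated here.

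### 1.4. Method

The proof in [5] locates the singularities of $D$ at the edge of the shadow, and these depend only on the visible part. We use the values of $D$ to recover spectral data of $\Delta_M$.

Lemma 6 is a unique continuation property of $D$. It is in the spirit of the microlocal proof of the Reeh–Schlieder theorem [17]. Lemma 7 combines a periodicity argument with the antilocality of square roots of elliptic operators. Antilocality goes back to Segal and Goodman [14], and underlies single-measurement results for the fractional Calderón problem [8].

The final step for soft cones is a variant of Schiffer's argument [7, §5.1]. The last part of the stability proof follows the scheme of [1], and Theorem 4(b) uses Mandache's counting argument [13].

## 2. Preliminaries

The operator $A$ has eigenvalues $\nu_k\ge\alpha$ and a real orthonormal basis of eigenfunctions $\varphi_k$. Put
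$$
e_\nu=\sum_{\nu_k=\nu}\varphi_k(O)\varphi_k,
$$
with $e_\nu=0$ if $\nu$ is not an eigenvalue. Each $e_\nu$ is real-valued and real-analytic on $M$.

Let $\chi\in C_c^\infty(M)$ and $\sigma\ge0$. By interior elliptic regularity and interpolation, multiplication by $\chi$ maps $\operatorname{Dom}A^\sigma$ to $H^\sigma(\mathbb S)$, and $H^\sigma(\mathbb S)$ to $\operatorname{Dom}A^\sigma$. Since $H^{n/2}(\mathbb S)\subset C(\mathbb S)$, we obtain three facts.

* For bounded $f$, the series $f(A)\delta_O=\sum_\nu f(\nu)e_\nu$ converges in $H^{-n/2}_{\rm loc}(M)$.
* For $\psi\in C_c^\infty(M)$ and every $m$, we have $\sum_\nu\nu^m|\langle e_\nu,\psi\rangle|<\infty$.
* The sum $\sum_k\nu_k^{-n}\varphi_k(x)^2$ is bounded in terms of a lower bound for $d(x,N)$.

By Cauchy–Schwarz, the last fact gives
$$
|f(A)\delta_O(x)|\le C\sup_{\nu\ge\alpha}\nu^n|f(\nu)|, \tag{3}
$$
where $C$ depends only on $n$ and lower bounds for $d(x,N)$ and $d(O,N)$.

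Define
$$
h(s)=e^{-isA}\delta_O\quad(\operatorname{Im}s\le0),\qquad w(s)=\cos(sA)\delta_O\quad(s\in\mathbb R).
$$
Both are smooth in $s$ with values in $\mathcal D'(M)$. For real $s$ they are annihilated by $\partial_s^2+L$, and $w=\operatorname{Re}h$. Also $D=h(\pi)$.

The indices $1,2$ refer to $N_1,N_2$, and the index $0$ to the sphere without obstacle. The Poisson kernel of the unit ball gives
$$
e^{-tA_0}\delta_O(x)=\frac{2\sinh t}{|\mathbb S|\,(2\cosh t-2x\cdot O)^{n/2}},\qquad h_0(\pi)=e^{-i\pi\alpha}\delta_{-O}. \tag{4}
$$
The second identity holds because $A_0=l+\alpha$ on spherical harmonics of degree $l$.

Let $d_M\ge d$ be the intrinsic distance in $M$. Finite propagation speed holds for both boundary conditions (see for example [15]):
$$
\operatorname{supp}w\subset\{(s,x):d_M(O,x)\le|s|\}. \tag{5}
$$

**Lemma 5.** *We have $w=w_0$ on $\{(s,x)\in\mathbb R\times M:|s|<T_N(x)\}$. In particular, $\operatorname{Re}D=0$ on $\Sigma(N)$.*

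*Proof.* Let $\eta>0$ be small. Choose $\chi\in C_c^\infty(M)$ equal to $1$ outside the $\eta$-neighbourhood of $N$. On $\mathbb R\times\mathbb S$, the distribution $\chi w-w_0$ has zero Cauchy data and
$$
(\partial_s^2+L)(\chi w-w_0)=[L,\chi]w .
$$
By (5), the right side is supported where $d(z,N)\le\eta$ and $|s|\ge d(O,z)$. Finite propagation speed on $\mathbb S$ gives $\chi w=w_0$ for $|s|<T_N(x)-2\eta$. Let $\eta\to0$. The last assertion follows from (4). ∎

## 3. Unique continuation of the coefficient

We use four standard facts about the analytic wave front set $WF_A$. The variables dual to $(s,x)$ are $(\tau,\xi)$.

* **(W1)** If the Fourier transform of a tempered distribution $u$ is supported in a closed cone, then every covector in $WF_A(u)$ lies in that cone [11, Lemma 8.4.17].
* **(W2)** If $(\partial_s^2+L)u=0$ in an open set, then over that set $WF_A(u)$ lies in $\{|\tau|=|\xi|\}$ and is invariant under the bicharacteristic flow [10].
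* **(W3)** If $WF_A(u)$ contains no covector with $\xi=0$, then $WF_A(u|_{s=\pi})$ is contained in the image of $WF_A(u)\cap\{s=\pi\}$ under $(s,x;\tau,\xi)\mapsto(x,\xi)$ [11, Theorem 8.5.1].
* **(W4)** Suppose $x\in\operatorname{supp}u$, and near $x$ the distribution $u$ vanishes on one side of an analytic hypersurface through $x$ with conormal $\xi$. Then both $(x,\xi)$ and $(x,-\xi)$ lie in $WF_A(u)$ [11, Theorem 8.5.6].

In this section and the next, $a_0,a_1,a_2$ are real numbers, and on $M_1\cap M_2$ we write
$$
h=\sum_{j=0}^2a_jh_j,\qquad w=\sum_{j=0}^2a_jw_j,\qquad e_\nu=\sum_{j=0}^2a_je^j_\nu. \tag{6}
$$

**Lemma 6.** *Let $Q\supset N_1\cup N_2$ be pointed convex, and put $X=\mathbb S\setminus Q$.*

*(a) $h(\pi)$ is real-analytic on $\Sigma(Q)$.*

*(b) If $h(\pi)$ vanishes on a nonempty open subset of $X$, then it vanishes on $X\setminus\{-O\}$.*

*Proof.* We work on $\mathbb R\times X$. The Fourier transform of $h$ in $s$ is supported in $\{\tau\le0\}$, and this remains true after multiplying by a cutoff in $x$. By (W1) in an analytic chart, and by (W2),
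$$
WF_A(h)\subset\{\tau=-|\xi|<0\}.
$$
Thus $WF_A(\bar h)\subset\{\tau>0\}$. Since $h=2w-\bar h$, it follows that $WF_A(h)\subset WF_A(w)$.

Let $x\in X\setminus\{-O\}$ and $(x,\xi)\in WF_A(h(\pi))$, with $|\xi|=1$. We claim that there is $\sigma\in(0,\pi)$ such that
$$
z=x\cos\sigma-\xi\sin\sigma\in Q,\qquad z\cdot(x+O)\ge0. \tag{7}
$$

By (W3), $(\pi,x;-1,\xi)\in WF_A(w)$. Put $\gamma(\sigma)=x\cos\sigma-\xi\sin\sigma$ for $0\le\sigma\le\pi$. As long as $\gamma([0,\sigma])\subset X$, (W2) shows that $(\pi-\sigma,\gamma(\sigma))\in\operatorname{supp}w$. Then (5) gives $d(O,\gamma(\sigma))\le\pi-\sigma$, which is equivalent to
$$
\gamma(\sigma)\cdot(x+O)\ge0 .
$$
This closed condition fails at $\sigma=\pi$, because $x\cdot(x+O)>0$. So $\gamma$ meets $Q$ before time $\pi$, and its first point in $Q$ satisfies (7). This proves the claim.

For $x\in\Sigma(Q)$, (7) contradicts (2). This proves (a).

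Next suppose that both $(x,\pm\xi)$ lie in $WF_A(h(\pi))$, with $x\in X\setminus\{-O\}$. Let $z_\pm,\sigma_\pm$ be given by (7). Then
$$
(\sin\sigma_-)z_++(\sin\sigma_+)z_-=\sin(\sigma_++\sigma_-)\,x .
$$
The left side lies in the cone over $Q$, and it is nonzero because that cone contains no line. Its inner product with $x+O$ is nonnegative. Hence $\sin(\sigma_++\sigma_-)>0$, and so $x\in Q$, a contradiction. Thus $WF_A(h(\pi))$ contains no pair of opposite covectors over $X\setminus\{-O\}$.

The set $Q$ is a compact convex subset of an open hemisphere, and $\dim\mathbb S\ge2$. So $X\setminus\{-O\}$ is connected. If the support of $h(\pi)$ in this set were neither empty nor everything, some small ball in its complement would touch it. At the point of contact, (W4) would give a pair of opposite covectors. This proves (b). ∎

## 4. From time $\pi$ to spectral data

**Lemma 7.** *In the notation (6), let $x_0\in M_1\cap M_2$. Suppose that $h(\pi)=0$ near $x_0$, and that $w=0$ in a neighbourhood of $[-\pi,\pi]\times\{x_0\}$. Then every $e_\nu$ vanishes on the component of $M_1\cap M_2$ containing $x_0$.*

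*Proof.* Choose a ball $V\ni x_0$ and $\eta>0$ such that $h(\pi)=0$ on $V$ and $w=0$ on $(-\pi-\eta,\pi+\eta)\times V$. For $t\ge0$ put
$$
E(t)=\sum_\nu e^{-t\nu}\sin(\pi\nu)\,e_\nu .
$$
This function is smooth on $[0,\infty)$ with values in $\mathcal D'(V)$. On $V$ it satisfies
$$
(\partial_t^2-L)E=0,\qquad E(0)=-\operatorname{Im}h(\pi)=0,\qquad \partial_tE(0)=\partial_sw(\pi)=0 .
$$
Its extension by zero to $t<0$ therefore solves the same equation on $\mathbb R\times V$. The equation is elliptic with analytic coefficients, so the extension is analytic, and $E\equiv0$.

Pair with a test function and use uniqueness for absolutely convergent Dirichlet series. This gives $\sin(\pi\nu)e_\nu=0$ on $V$ for every $\nu$.

Hence only integers $\nu$ contribute to $w(s)=\sum_\nu\cos(s\nu)e_\nu$ on $V$, and $w$ is $2\pi$-periodic there. It vanishes on an interval longer than a period, so it vanishes on $\mathbb R\times V$. Its Fourier coefficients, which are the remaining $e_\nu$, vanish on $V$ too. The conclusion follows from the analyticity of $e_\nu$. ∎

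## 5. Proof of Theorem 1

Let $X=\mathbb S\setminus Q$, and let $G$ be the component of $M_1\cap M_2$ containing $X$. By Lemma 6,
$$
D_1=D_2\quad\text{on }X\setminus\{-O\}. \tag{8}
$$

### Step 1. A relation between the spectral data

We show that there is $\beta\in\mathbb R$, with $\beta=0$ if $O\notin Q$, such that
$$
e^1_\nu-e^2_\nu=\beta e^0_\nu\quad\text{on }G,\ \text{for all }\nu. \tag{9}
$$

*Case $O\notin Q$.* By separation there is a unit vector $v$ with $v\cdot O>0$ and $v\cdot z<0$ for all $z\in Q$. The unit vector $x_0=2(v\cdot O)v-O$ lies in $\Sigma(Q)\subset\Sigma(N_1)\cap\Sigma(N_2)$. By (8) and Lemma 5, Lemma 7 applies to $h_1-h_2$ at $x_0$. This gives (9) with $\beta=0$.

*Case $O\in Q$.* Now $-O\in X$. On $X$, the distribution $D_1-D_2$ is supported at $-O$ and belongs to $H^{-n/2}_{\rm loc}$. In dimension $n-1$, such a distribution is a multiple of $\delta_{-O}$. By (4), there is $\beta\in\mathbb C$ such that $h=h_1-h_2-\beta h_0$ satisfies $h(\pi)=0$ on $X$.

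The function $t\mapsto h(\pi-it)$, $t\geq 0$, is annihilated by $\partial_t^2-L$ and vanishes at $t=0$. Its odd extension solves the same elliptic equation on $\mathbb R\times X$, so it is analytic. Hence $\partial_sh(\pi)$ is analytic on $X$. By the Cauchy–Kovalevskaya theorem and local uniqueness for the wave equation, $h$ is analytic in a ball $B$ about $(\pi,-O)$.

Let $W=\{(s,x):x\in X,\ 0<s<d(O,x)\}$. On $W$ we have $w_1=w_2=0$ by (5). By (4), also on $W$,
$$
h_0=i\kappa,\qquad \kappa=\frac{2\sin s}{|\mathbb S|\,(2\cos s-2x\cdot O)^{n/2}} .
$$
So $\operatorname{Re}h=(\operatorname{Im}\beta)\kappa$ on $W$. Letting $s\uparrow d(O,x)<\pi$ shows that $\kappa$ is unbounded in every neighbourhood of $(\pi,-O)$. Therefore $\beta$ is real.

The analytic function $\operatorname{Re}h$ now vanishes on $W\cap B$, hence on $B$. It is even in $s$, and by (5) it vanishes near $(s,-O)$ for $|s|<\pi$. Lemma 7 at $x_0=-O$ gives (9).

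### Step 2. The constant $\beta$ is zero

Suppose $\beta\neq0$. Then $-O\in X$, and after exchanging indices we may assume $\beta>0$. Let $p_j(t)=\sum_\nu e^{-t(\nu^2-\alpha^2)}e^j_\nu$ be the heat kernels with pole $O$. They are nonnegative, so (9) implies
$$
p_1(t)\ge\beta p_0(t)\quad\text{on }X,\ \text{for all }t>0. \tag{10}
$$

If $N_1$ is soft, its first Dirichlet eigenvalue is positive, because $N_1$ has positive capacity. Then $p_1\to0$ and $p_0\to1/|\mathbb S|$ as $t\to\infty$. This contradicts (10).

If $N_1$ is hard, it has an interior point $z$. On the half great circle from $O$ through $z$ to $-O$, choose $x\in X$ strictly between $z$ and $-O$. The unique minimizing geodesic from $O$ to $x$ passes through $z\notin\overline{M_1}$. By the Arzelà–Ascoli theorem, $d_{M_1}(O,x)>d(O,x)$.

Choose $a<b$ and a nonzero $\psi\ge0$ in $C_c^\infty(X)$ such that $d(O,\cdot)<a$ and $d_{M_1}(O,\cdot)>b$ on its support. By (5), as $t\to0$,
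$$
\langle p_1(t),\psi\rangle=\frac{e^{\alpha^2t}}{\sqrt{4\pi t}}\int_{\mathbb R}e^{-s^2/4t}\langle w_1(s),\psi\rangle\,ds=O(e^{-b^2/4t}).
$$
Varadhan's formula [18] states that $-4t\log p_0(t,\cdot)\to d(O,\cdot)^2$ uniformly. It gives $\langle p_0(t),\psi\rangle\ge e^{-a^2/4t}$ for small $t$. This again contradicts (10).

We have proved
$$
e^1_\nu=e^2_\nu\quad\text{on }G,\ \text{for all }\nu. \tag{11}
$$
Now $e^j_\alpha=0$ if $N_j$ is soft, and $e^j_\alpha=1/|M_j|$ if $N_j$ is hard. So the boundary conditions agree.

### Step 3. Two soft obstacles

The lowest Dirichlet eigenvalue of $M_j$ is simple, with a positive eigenfunction. By (11), these two eigenvalues have a common value $\lambda$, and there are positive ground states $f_j\in H_0^1(M_j)$ with $f_1=f_2$ on $G$. Extend them by zero to $\mathbb S$.

Approximating each $f_j$ by nonnegative compactly supported functions shows that $\min(f_1,f_2)\in H^1_0(M_1\cap M_2)$. Since $G$ is a component of $M_1\cap M_2$,
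$$
f:=1_Gf_1=1_G\min(f_1,f_2)\in H^1_0(G).
$$
We have $\Delta f=\lambda f$ in $G$, so $\int|\nabla f|^2=\lambda\int f^2$. Thus $f$ minimizes the Rayleigh quotient in both spaces $H^1_0(M_j)$. By simplicity, $f_1=f=f_2$ almost everywhere on $\mathbb S$.

The quasi-continuous representatives then agree outside a set of capacity zero. But $f_1>0$ on $M_1$, while $f_2=0$ quasi-everywhere on $N_2$. So the relatively open subset $N_2\cap M_1$ of $N_2$ has capacity zero, and is therefore empty. By symmetry, $N_1=N_2$.

### Step 4. Two hard obstacles

Let $u_j=A_j^{-2}\delta_O=\int_0^\infty e^{-\alpha^2t}p_j(t)\,dt$. Then
$$
u_j>0,\qquad Lu_j=\delta_O,\qquad \alpha^2\int_{M_j}u_j=1 .
$$
By (11), $u_1=u_2=:u$ on $G$. We show that $u$ has no flux through $\partial G$. This set may be irregular, so we use cutoffs.

Put $\rho_j=d(\cdot,N_j)$ and $\theta_j=\min\{1,(\rho_j/\eta-1)_+\}$. We claim that
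$$
\int_{M_j}|\nabla u_j\cdot\nabla\theta_j|\to0\qquad(\eta\to0). \tag{12}
$$
For smooth boundaries this is immediate from the Neumann condition. For Lipschitz boundaries we use the following theorem [12, 19]. On a bounded Euclidean Lipschitz domain, the gradient of a harmonic $H^1$ function with $L^2$ Neumann data has nontangential maximal function in $L^2$. It also has nontangential limits almost everywhere, whose normal component is the given datum.

Project stereographically from an interior point of $N_j$, and cut $u_j$ off near $O$. Since the projection is conformal, the resulting $H^1$ function has Euclidean Laplacian in $L^2$ and zero Neumann data. It is the sum of an $H^2$ Newtonian potential and a harmonic function with $L^2$ Neumann data.

Consequently, in a chart where $M_j$ lies above a Lipschitz graph $g$, the field $\nabla u_j(y',g(y')+\sigma)$ converges in $L^2_{\rm loc}(dy')$ to a tangential field as $\sigma\downarrow0$. At each point of differentiability of $g$, the bounded field $\nabla\rho_j(y',g(y')+\sigma)$, where defined, tends to the unit normal. So $\nabla u_j\cdot\nabla\rho_j$ tends to zero in $L^1_{\rm loc}(dy')$ as $\sigma\downarrow0$ outside a null set. Since $\nabla\theta_j=\eta^{-1}\nabla\rho_j$ on a layer contained in $\{0<\sigma<C\eta\}$ and vanishes elsewhere, (12) follows.

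For small $\eta$, the Lipschitz function $1_G\theta_1\theta_2$ has compact support in $G$ and is constant near $O$. Testing the equation with it gives
$$
\alpha^2\int_Gu\,\theta_1\theta_2+\int_G\big(\theta_2\nabla u_1\cdot\nabla\theta_1+\theta_1\nabla u_2\cdot\nabla\theta_2\big)=1_G(O).
$$
By (12), $\alpha^2\int_Gu=1_G(O)$. As $u>0$, we get $O\in G$ and $\int_Gu_j=\int_{M_j}u_j$. So $M_j\setminus G$ has measure zero.

In particular, the open set $M_1\cap\operatorname{int}N_2$ is empty. Thus $N_2=\overline{\operatorname{int}N_2}\subset N_1$, and by symmetry $N_1=N_2$. This proves Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** By (2), a compact set with nonempty shadow lies in an open hemisphere. Its spherical convex hull is then pointed convex and has the same shadow. The first assertion follows from Lemmas 5 and 6(a), applied to one obstacle at a time.

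Since the common shadow is nonempty, the hull $Q$ of $N_1\cup N_2$ is pointed convex, and $\Sigma(Q)=\Sigma(N_1)\cap\Sigma(N_2)$. The product $(D_1-D_2)(D_1+D_2)$ vanishes on a subset of $\Sigma(Q)$ of positive measure. By analyticity, one factor vanishes on a ball. If it is the first, Theorem 1 applies.

Suppose it is the second. By (4) and Lemma 5, Lemma 7 applies to $h_1+h_2-2h_0$. Taking $\nu=\alpha$ gives
$$
|\mathbb S|e^1_\alpha+|\mathbb S|e^2_\alpha=2 .
$$
Each term is $0$ in the soft case. In the hard case it is $|\mathbb S|/|M_j|$, which lies in $(1,2)$, because $N_j$ has interior points and lies in an open hemisphere. No two such numbers add up to $2$. ∎

**Proof of Corollary 3.** Some tangent hyperplane of $\Gamma$ misses $P_1$, and at the point of tangency $\omega_{P_1}|_\Gamma$ is a local diffeomorphism. So $\omega_{P_1}(\Gamma)$ contains an open set.

If the directions agree, then $P_2$ lies on two distinct lines through $P_1$, so $P_2=P_1$. If the times agree, then $|y-P_1|-|y-P_2|$ is constant on $\Gamma$, and again $P_2=P_1$. The source direction $O$ is now the same for both cones. Case (a) follows from Theorem 2, and case (b) from Theorem 1. ∎

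The receivers of [5] satisfy our assumptions. Let $\mathbf n$ be the unit normal of $\Gamma$. If $(y-p)\cdot\mathbf n(y)\equiv0$, differentiation shows that the shape operator annihilates $y-p$, so the Gauss curvature vanishes. Also, a nonempty level set of $|y-p|-|y-q|$ is a sheet of a hyperboloid, a plane or a half-line, and the hypotheses of [5] exclude all three.

## 7. Proof of Theorem 4

Constants in this section depend only on $n,O,x_0,\delta$. Put $\ell=\log(1/\varepsilon)$ and $U'=B(x_0,2\delta)$. For $N\in\mathcal C$ and $x\in U'$, we have $T_N(x)\ge\pi+3\delta$. Hence $x$ and $O$ are at distance at least $3\delta$ from $N$.

Dirichlet heat kernels are nonnegative and increase with the domain. By subordination, so do the kernels of $e^{-tA}$ and $(A^2+\tau^2)^{-1}$.

### Step 1. A uniform holomorphic extension

Put $F_N(t)=e^{-tA}\delta_O$ and $H_N=F_N-F_0$. For $\operatorname{Re}t>0$,
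$$
e^{-t\nu}=\frac1\pi\int_{\mathbb R}\frac{t}{t^2+s^2}\cos(s\nu)\,ds .
$$
Fix a smooth even function $\vartheta$, equal to $0$ for $|s|\le\pi+\delta$ and to $1$ for $|s|\ge\pi+2\delta$. By Lemma 5, on $U'$,
$$
H_N(t)=m_t(A)\delta_O-m_t(A_0)\delta_O,\qquad m_t(\nu)=\frac1\pi\int_{\mathbb R}\frac{t\,\vartheta(s)}{t^2+s^2}\cos(s\nu)\,ds .
$$
The multiplier $m_t$ is odd and holomorphic in $t\in\mathbb C\setminus\{iy:|y|\ge\pi+\delta\}$. Integrating by parts $n$ times bounds $\nu^n|m_t(\nu)|$ locally uniformly in $t$. By (3), $H_N(\cdot,x)$ extends to an odd holomorphic function on that domain.

For $\operatorname{Re}t\ge\frac12$ we may also apply (3) to $e^{-t\nu}$ directly. Together these bounds give, for $x\in U'$,
$$
|H_N(t,x)|\le Ce^{-\alpha|\operatorname{Re}t|/2}\qquad\text{if }|\operatorname{Im}t|\le\pi+\tfrac\delta2\ \text{ or }\ |\operatorname{Re}t|\ge\tfrac12 . \tag{13}
$$
The equation $(\partial_t^2-L)H_N=0$ persists by analytic continuation. By (4), $H_N(i\pi)=D$ on $U'$.

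Next we determine the sign of $iD$. For $\tau>0$,
$$
\int_0^\infty H_N(t)\sin(t\tau)\,dt=-\tau R(\tau),\qquad R(\tau)=(A_0^2+\tau^2)^{-1}\delta_O-(A^2+\tau^2)^{-1}\delta_O\ge0 .
$$
By oddness, (13) and a contour shift, the left side is $O(e^{-(\pi+\delta/4)\tau})$. So the sine inversion formula extends to $t=i\pi$, and gives
$$
iD=\frac2\pi\int_0^\infty\tau\sinh(\pi\tau)R(\tau)\,d\tau\ge0\quad\text{on }U'.
$$
This is a form of Smyshlyaev's formula [3, 16]. It shows that $|D|=iD$ on $U'$.

### Step 2. Smallness above the receiver

Write $F_j=F_{N_j}$ and $H=H_{N_1}-H_{N_2}$, so that $H=F_1-F_2$ for $t>0$. Put
$$
E(t)=\tfrac i2\big(H(t+i\pi)-H(t-i\pi)\big).
$$
Then $E$ is even in $t$, and is a uniformly bounded solution of $(\partial_t^2-L)E=0$ on $\mathbb R\times U'$. Its Cauchy data are
$$
E(0)=|D_1|-|D_2|,\qquad \partial_tE(0)=0 .
$$
Interior estimates bound $E(0)$ in $H^2(U)$. By interpolation, $\|E(0)\|_{H^1(U)}\le C\varepsilon^{1/2}$.

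A uniformly bounded solution of an elliptic equation depends Hölder continuously, on compact interior subsets, on its $H^{1/2}\times H^{-1/2}$ Cauchy data on an open piece of the boundary [2]. Applying this in $(0,3)\times U'$ gives $|E|\le Ce^{-c\ell}$ on $[1,2]\times U$.

Fix $x\in U$. By (13), $E(\cdot,x)$ is holomorphic and uniformly bounded on
$$
\{|\operatorname{Im}t|<\delta/2\}\cup\{\operatorname{Re}t>1/2\}.
$$
In this domain, the harmonic measure of the slit $[1,2]$ at a real point $t\ge0$ is at least $c/(1+t)$. For bounded $t$ this follows from positivity and continuity. For large $t$ it follows by comparison with the Green function of the half-plane $\{\operatorname{Re}t>1/2\}$. The two-constants theorem and (13) now give
$$
|E(t,x)|\le C\min\{e^{-c\ell/(1+t)},\,e^{-\alpha t/2}\}\qquad(t\ge0).
$$
Splitting the integral at $t=\sqrt\ell$ yields $\int_{\mathbb R}|E(t,x)|\,dt\le Ce^{-c\sqrt\ell}$.

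For real $t$, integrate $\frac12H(\zeta)\coth\frac{\zeta-t}2$ around the strip $|\operatorname{Im}\zeta|<\pi$. The residue theorem gives
$$
H(t)=\frac1{2\pi}\int_{\mathbb R}E(\sigma)\tanh\frac{\sigma-t}2\,d\sigma .
$$
Therefore
$$
|F_1-F_2|\le Ce^{-c\sqrt\ell}\quad\text{on }(0,\infty)\times U. \tag{14}
$$

### Step 3. Propagation to the obstacle

Let $\Pi_0=\{y\in\mathbb S:y\cdot(x_0+O)>0\}$. This hemisphere contains $O$ and $x_0$. All members of $\mathcal C$ lie in a fixed compact cap inside $-\Pi_0$. On that cap, central projection to a tangent hyperplane is bi-Lipschitz, and it maps $N_1,N_2$ to Euclidean convex bodies.

The Hausdorff distance of two convex bodies is the maximal difference of their support functions. Take the outer of the two supporting hyperplanes in a maximizing direction. After possibly exchanging indices, we obtain an open hemisphere $\Pi$ disjoint from $N_1\cup N_2$ and a point $z\in N_2\cap\partial\Pi$ such that
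$$
\rho:=d(z,N_1)\ge c\,d_H(N_1,N_2).
$$
We may assume $\rho>0$.

Let $v$ be the pole of $\Pi$, and put $z_r=z\cos r+v\sin r$ for $0<r\le\pi$. The distance from $z_r$ to $\partial\Pi$ is $\min(r,\pi-r)$. For $r$ within a fixed distance of $\pi$, we have $z_r\in\Pi_0$. Also $d(z_r,N_1)\ge\rho-r$. Hence
$$
d(z_r,N_1\cup N_2)\ge cr,\qquad d(z_r,N_1)\ge c(r+\rho). \tag{15}
$$
Join $x_0$ to $-z=z_\pi$ by a geodesic in $\Pi_0$, and continue along the arc to $z_r$, where $0<r\le\frac12$. We use chains of balls in $(\frac12,\frac32)\times\mathbb S$ centred on this path at $t=1$. In this range of $t$ we have $0\le F_j\le F_0\le C$.

*The difference is small.* By the first bound in (15), a chain of at most $C\log(1/r)$ balls joins $(1,x_0)$ to $(1,z_r)$ away from both obstacles, with consecutive radii comparable. By the three-spheres inequality [2], a bound $m$ for $|F_1-F_2|$ on one ball gives a bound $Cm^\theta$ on the next, with a fixed $\theta\in(0,1)$. Starting from (14), we get
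$$
|F_1(1,z_r)-F_2(1,z_r)|\le C\exp(-c\,r^{b_1}\sqrt\ell)
$$
for a constant $b_1>0$.

*$F_2$ is small.* The set $N_2$ is convex and contains a ball of radius $\delta$, so $M_2$ satisfies a uniform exterior cone condition. The boundary Hölder estimate for bounded solutions with zero Dirichlet data [9, Theorem 8.27] gives $F_2(1,z_r)\le Cr^{b_2}$, with $b_2>0$.

*$F_1$ is bounded below.* Comparison with the Dirichlet kernel of $\Pi_0$ gives $F_1(1,x_0)\ge c$. By the second bound in (15), a Harnack chain for $F_1$ of length at most $C(1+\log(\pi/\rho))$ reaches $(1,z_r)$. So $F_1(1,z_r)\ge c\rho^{b_3}$, with $b_3>0$.

Combining the three estimates,
$$
\rho^{b_3}\le Cr^{b_2}+C\exp(-c\,r^{b_1}\sqrt\ell)\qquad(0<r\le\tfrac12).
$$
For large $\ell$, take $r=\ell^{-1/(4b_1)}$. This proves (a) with $\mu=b_2/(4b_1b_3)$. For bounded $\ell$ the estimate is trivial.

### Step 4. Optimality

For $N\in\mathcal C$, the functions $H_N(t+i\pi,x)$ are uniformly bounded solutions of one analytic elliptic equation on $\mathbb R\times U'$. So the coefficients $D$ extend holomorphically, with a uniform bound, to a fixed complex neighbourhood of $\overline U$.

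Truncate their Taylor series at order $C\ell$ about finitely many fixed points. Round each of the $O(\ell^{n-1})$ Taylor coefficients to one of $e^{C\ell}$ values. This divides $\mathcal C$ into at most $\exp(C\ell^n)$ classes, within each of which the functions $D$ differ by at most $\varepsilon$ in $L^2(U)$.

Now describe the given cap by its constant radial function in polar coordinates about its centre. Take $k$ smooth bumps with disjoint supports, of width comparable to $1/k$ and height $c/k^2$. Add any subset of them to the radial function. For small $c$ these perturbations are uniformly small in $C^2$. They give $2^k$ smooth strictly convex members of $\mathcal C$, at mutual Hausdorff distance at least $c'/k^2$.

Take $k=\lceil C'\ell^n\rceil$ with $C'$ large. Then two of these obstacles lie in the same class. This proves (b). ∎
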